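\documentclass[parskip=half]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumerate}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\renewcommand{\d}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\h}{\mathrm{H}}
\newcommand{\q}{\mathrm{Q}}
\newcommand{\rel}{\sim_{\mathcal H}}
\newcommand{\mf}[1]{\mathfrak{#1}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Heis}{Heis}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{mydef}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newenvironment{numberedlist}{\begin{enumerate}[\upshape(i)]}{\end{enumerate}}

\title{Curvature jets and isometries under the HK/QK correspondence}
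\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine all covariant derivatives of the curvature of a quaternionic K\"ahler metric obtained by the HK/QK correspondence. Their generating series is the critical value, with respect to one auxiliary variable, of an explicit function of the hyper-K\"ahler data. Its lowest term is the curvature formula of Cort\'es, Saha and Thung. We also classify the local isometries between arbitrary one-loop deformed $c$-map spaces. This gives their full isometry groups and shows that the deformed $c$-map raises the cohomogeneity by exactly one.\par
\emph{Keywords: quaternionic K\"ahler manifolds, HK/QK correspondence, curvature jets, $c$-map, isometry groups}\par
\emph{MSC classification: 53C26.}
\end{abstract}

\tableofcontents

\section{Introduction}

The HK/QK correspondence turns a hyper-K\"ahler manifold $N$ with a rotating Killing field into a quaternionic K\"ahler manifold $\bar N$ with a Killing field. It is due to Haydys \cite{Hay}, was extended to indefinite metrics in \cite{ACM,ACDM}, and was recast by Macia and Swann \cite{MS} in terms of Swann's twist \cite{Swa}. Its best known instance is the one-loop deformed $c$-map \cite{RSV}, whose input is a projective special K\"ahler (PSK) manifold $\bar M$ and a real parameter $c$.

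Cort\'es, Saha and Thung \cite{CST} expressed the Levi-Civita connection and the curvature tensor of $\bar N$ through data on $N$. From the norm of the curvature they deduced that the deformations of the symmetric spaces $SU(n,2)/S(U(n)\times U(2))$ have cohomogeneity one. Using the same invariant, Cort\'es, Gil-Garc\'ia and Saha \cite{CGS} showed that no deformed $c$-map space is locally homogeneous, so that the cohomogeneity is one whenever $\bar M$ is homogeneous. In the opposite direction, isometries of $\bar N$ were constructed from special K\"ahler automorphisms and Heisenberg translations in \cite{CSTsym,CRT,MaSa,CGT}, and the cohomogeneity was shown to increase by at most one \cite{CSTsym}. To our knowledge, the full isometry group of a deformed $c$-map space has been determined only in dimension four \cite{CSTsym}. For $c=0$ there can be many further, hidden, symmetries \cite{dW}.

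In Section~\ref{sec:background}, we recall the formulae of \cite{CST} and assemble the covariant derivatives of the curvature at a point into a power series, the curvature potential. Section~\ref{sec:main} contains the main result, Theorem~\ref{thm:main}, which gives the curvature potential of $\bar N$ in closed form. The curvature formula of \cite{CST} is both an ingredient of the proof and the term of lowest degree in the result. Since Riemannian Einstein metrics are analytic, the full series determines the germ of a positive definite metric on $\bar N$, and not just its two-jet.

In Section~\ref{sec:application}, we apply the connection formula to the deformed $c$-map and prove the converse of the constructions above. For every PSK manifold and every $c\neq0$, all local isometries are composed of special K\"ahler isomorphisms or anti-isomorphisms and Heisenberg translations (Theorem~\ref{thm:isometries}). Thus there are no hidden symmetries, and the metric remembers the special K\"ahler structure up to conjugation. Neither homogeneity nor metric completeness is assumed. This section replaces curvature invariants by a Lie-algebraic argument and does not depend on Section~\ref{sec:main}.

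\section{HK/QK correspondence and curvature potentials}\label{sec:background}

\subsection{Twists, connection and curvature}

Let $(N,g,I_1,I_2,I_3)$ be a pseudo-hyper-K\"ahler manifold with Levi-Civita connection $D$ and curvature $R(A,B)=[D_A,D_B]-D_{[A,B]}$. We put $I_0=\id$ and $\omega_\mu=g(I_\mu\cdot,\cdot)$, with Greek indices running from $0$ to $3$, and write $Q$ for the span of $I_1,I_2,I_3$. Let $Z$ be a nowhere-vanishing Killing field with
\[
\iota_Z\omega_1=-\d f_Z,\qquad L_Z\omega_2=\omega_3,\qquad L_Z\omega_3=-\omega_2 .
\]
With $\alpha_\mu=\iota_Z\omega_\mu$, define
\[
\omega_\h=\omega_1+\d\alpha_0,\qquad f_\h=f_Z+g(Z,Z),\qquad
g_\h=\frac1{f_Z}g+\frac1{f_Z^2}\sum_\mu\alpha_\mu^2 .
\]
We assume that $f_Z$ and $f_\h$ have no zeros. The endomorphism $I_\h=I_1+2DZ$ is skew and commutes with $Q$. Moreover, $\omega_\h=g(I_\h\cdot,\cdot)$ and $\d f_\h=-\iota_Z\omega_\h$ \cite[\S2]{CST}.

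Locally, there is a connection form $\eta$ with curvature $\omega_\h$ on $P=N\times\R$. Let $t$ be the fiber coordinate, $\tilde Z$ the horizontal lift of $Z$, and $Z_P=\tilde Z+f_\h\partial_t$. The twist $\bar N$ is the space of orbits of $Z_P$. Through $\mathcal H=\ker\eta$, each point of $P$ identifies a tangent space of $N$ with one of $\bar N$. A $Z$-invariant tensor field $T$ on $N$ thereby defines a tensor field $T^\q$ on $\bar N$, its twist, and we write $T^\q\rel T$. Functions and the bundle $Q$ keep their names. For differential forms one has \cite{Swa}
\begin{equation}\label{eq:dtwist}
\d\alpha^\q\rel\d\alpha-f_\h^{-1}\omega_\h\wedge\iota_Z\alpha .
\end{equation}
The twist $g_\q$ of $g_\h$ is pseudo-quaternionic K\"ahler \cite{MS}, and $\partial_t$ projects to a Killing field $Z_\q\rel-Z/f_\h$.

The curvature tensor of a pseudo-quaternionic K\"ahler manifold is the sum of a parallel tensor, fixed by the metric, $Q$ and the scalar curvature, and the quaternionic Weyl tensor $W$. The latter is of hyper-K\"ahler type, meaning that its endomorphisms commute with $Q$. We regard it as a $(0,4)$-tensor, so that $W(A,B,C,X)=g(R(A,B)C,X)$ in the hyper-K\"ahler case. Let
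\[
\Pi(X,B,Y)=\frac12\sum_\mu g(I_\mu X,B)I_\mu Y .
\]
The map $B\mapsto\Pi(X,B,Y)$ commutes with $Q$.

\begin{thm}[{\cite[Theorems 3.1 and 3.4]{CST}}]\label{thm:CST}
The Levi-Civita connection $D^\q$ of $g_\q$ corresponds, on invariant tensor fields, to $\nabla^S=D+S$, where
\begin{equation}\label{eq:S}
S_AB=\frac1{f_\h}\Pi(I_\h A,B,Z)+\frac1{f_Z}\big(\Pi(I_1Z,A,B)+\Pi(I_1Z,B,A)\big).
\end{equation}
The reduced scalar curvature of $g_\q$ is $-1$, and its quaternionic Weyl tensor is the twist of
\begin{equation}\label{eq:W}
\begin{aligned}
\tilde W(A,B,C,X)&=\frac1{f_Z}g(R(A,B)C,X)-\frac1{2f_Zf_\h}\omega_\h(A,B)\omega_\h(C,X)\\
&\quad+\frac1{4f_Zf_\h}\sum_\mu\big(\omega_\h(I_\mu B,C)\omega_\h(I_\mu A,X)-\omega_\h(I_\mu A,C)\omega_\h(I_\mu B,X)\big).
\end{aligned}
\end{equation}
\end{thm}

\subsection{The curvature potential}

Consider a point $p$ of a pseudo-hyper-K\"ahler or pseudo-quaternionic K\"ahler manifold. An \emph{admissible pair} consists of two anticommuting complex structures $J,K\in Q_p$. We write $V$ for the $(1,0)$-tangent space of $J$ and extend all tensors complex-linearly. Note that $K$ exchanges $V$ and its conjugate.

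A curvature tensor $U$ of hyper-K\"ahler type satisfies
\begin{equation}\label{eq:type}
U(A,B,\cdot,\cdot)=U(\cdot,\cdot,A,B)=0\qquad(A,B\in V).
\end{equation}
It is determined by the form $U(A,KB,C,KX)$ on $V$, which is totally symmetric \cite{Sal}. By \eqref{eq:type}, the second Bianchi identity gives
\begin{equation}\label{eq:bianchi}
(D_AW)(B,KC,\cdot,\cdot)=(D_BW)(A,KC,\cdot,\cdot)\qquad(A,B,C\in V).
\end{equation}

\begin{mydef}
The \emph{curvature potential} at $(p,J,K)$ is the formal power series on $V$ given by
\[
\Theta(x)=\sum_{k\geq0}\frac{w_k(x)}{(k+4)!},\qquad w_k(x)=(D^kW)_p(x,\dots,x;\,x,Kx,x,Kx).
\]
\end{mydef}

This is modeled on the restriction of Pleba\'nski's second heavenly potential \cite{Ple} to a null leaf. The next lemma says that no information is lost. It is the quaternionic version of Penrose's argument for exact sets of spinor fields \cite[\S5.10]{PR}.

\begin{lem}\label{lem:exact}
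Take two pseudo-quaternionic K\"ahler manifolds of equal scalar curvature, and identify a tangent space of each by a linear isometry respecting $Q$. Then the tensors $D^jR$, $j\leq k$, agree if and only if the polynomials $w_j$, $j\leq k$, agree for all admissible pairs.
\end{lem}
\begin{proof}
Necessity is clear, as is the case $k=0$. Let $k\geq1$, so that $D^kR=D^kW$, and assume by induction that the lower derivatives agree. Write the complexified tangent space as $E\otimes H$ with $\dim H=2$. Curvature tensors of hyper-K\"ahler type form $S^4E^*$, and the spaces $V$ are the subspaces $E\otimes u$ with $0\neq u\in H$ \cite{Sal}.

Let $\Delta$ be the difference of the two tensors $D^kW$. Commutators of covariant derivatives involve only lower derivatives of $R$, so $\Delta\in S^k(E\otimes H)^*\otimes S^4E^*$. By \eqref{eq:bianchi}, $DW$ takes values in the parallel subbundle $(S^5E\otimes H)^*$. Hence the $E$-index of the innermost derivative, and then that of every derivative, is symmetric with the last four indices of $\Delta$. So $\Delta$ is symmetric in all its $E$-indices, and consequently in all its $H$-indices. It is therefore determined by its values on the elements $e^{k+4}\otimes u^k$. These vanish because the values $w_k(e\otimes u)$ agree.
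\end{proof}

\subsection{Notation and identities along null leaves}

We return to $N$. Fix $(p,J,K)$, extend $J$ and $K$ to parallel fields, and take types with respect to $J$. Writing $I_1=a_1J+a_2K+a_3JK$, we define
\[
\kappa=\tfrac12(a_2-ia_3),\qquad v=(KZ)^{1,0}.
\]
For $A,B,C,X\in T^{1,0}N$, we put
\[
q(A,B)=\omega_\h(KA,B),\qquad w(A,B,C,X)=g(R(A,KB)C,KX).
\]
Both forms are symmetric. We have $Kv=-Z^{0,1}$ and $I_1A=ia_1A+2\kappa KA$.

\begin{lem}\label{lem:identities}
For $A,B,C\in T^{1,0}N$, the following hold:
\begin{numberedlist}
\item $D_Av=\kappa A$.
\item $(D_A\d f_Z)(B)=-\kappa\,q(A,B)$.
\item $\d f_Z(v)=\kappa(f_Z-f_\h)$.
\item $\d f_\h(A)=q(v,A)$.
\item $(D_Aq)(B,C)=2w(v,A,B,C)$.
\end{numberedlist}
\end{lem}
\begin{proof}
Recall that $2DZ=I_\h-I_1$, that $I_\h$ preserves types, and that $g$ vanishes on pairs of equal type. Thus $2D_Av=-(KI_1A)^{1,0}=2\kappa A$, and
\[
(D_A\d f_Z)(B)=-g(I_1D_AZ,B)=-\tfrac12g(I_1I_\h A,B)=-\kappa\,q(A,B).
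\]
Since $g(Z,v)=g(Z^{0,1},KZ^{0,1})=0$, we get
\[
\d f_Z(v)=g(Z,I_1v)=-2\kappa\,g(Z,Z^{0,1})=-\kappa\,g(Z,Z).
\]
Next, $\d f_\h(A)=-\omega_\h(Z^{0,1},A)=\omega_\h(Kv,A)$. Finally, the Killing identity $D_A(DZ)=R(A,Z)$ and \eqref{eq:type} give $D_AI_\h=-2R(A,Kv)$. Therefore
\[
(D_Aq)(B,C)=-2g(R(A,Kv)KB,C)=2w(A,v,C,B).\qedhere
\]
\end{proof}

These identities involve only directions of type $(1,0)$, and we can integrate them formally. Choose $J$-holomorphic coordinates $z$ centered at $p$. Taking the Taylor series of a function and setting $\bar z=0$ is a ring homomorphism to $\C[[z]]$ which commutes with the operators $\partial/\partial z^j$. We call this \emph{restriction to the leaf} through $p$. It applies componentwise to tensors built from $T^{1,0}N$, and to connections for which $T^{1,0}N$ is parallel in $(1,0)$-directions.

By \eqref{eq:type}, $D$ restricts to a flat, torsion-free connection. The leaf therefore has a formal $D$-affine coordinate $x$ with values in $V$ such that $x(p)=0$ and $\d x_p=\id$. We write $\partial$ for differentiation in $x$, and set
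\[
f=f_Z(p),\qquad h=f_\h(p),\qquad\lambda=f^{-1}(\d f_Z)_p|_V .
\]

\begin{lem}\label{lem:leaf}
On the leaf, $w=\partial^4\Theta$ and $v=v_p+\kappa x$. The series
\[
\varphi=\tfrac12q_p(x,x)+2v(\Theta)-6\kappa\Theta
\]
satisfies
\[
q=\partial^2\varphi,\qquad f_Z=f\,(1+\lambda(x))-\kappa\varphi,\qquad f_\h=h+v(\varphi)-\kappa\varphi .
\]
\end{lem}
\begin{proof}
By \eqref{eq:bianchi}, every $\partial^kw$ is totally symmetric. At the origin it is the polarization of $w_k$, so $w=\partial^4\Theta$. Lemma~\ref{lem:identities}(i) gives the formula for $v$, and hence $\partial^3(v(\Theta))=\iota_vw+3\kappa\,\partial^3\Theta$. Thus $\partial^3\varphi=2\iota_vw=\partial q$ by (v). As $\varphi=\frac12q_p(x,x)+O(x^3)$, it follows that $\partial^2\varphi=q$. Integrating (ii) and (iv) gives the last two formulae.
\end{proof}

\section{Main theorems}\label{sec:main}

Differentiating \eqref{eq:W} repeatedly with \eqref{eq:S} produces a rapidly growing number of terms. We avoid this by finding a coordinate on the leaf in which $\nabla^S$ is ordinary differentiation.

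\subsection{Affine coordinates for the Levi-Civita connection}

\begin{thm}\label{thm:flat}
For $A,B\in T^{1,0}N$ we have
\begin{equation}\label{eq:Sleaf}
S_AB=\frac{q(A,B)}{f_\h}\,v-\frac{\d f_Z(A)B+\d f_Z(B)A}{f_Z}.
\end{equation}
The restriction of $\nabla^S$ to the leaf is flat and torsion-free. Its affine coordinate $y$ with $y(p)=0$ and $\d y_p=\id$ is
\[
y=\frac{f}{f_Z}\Big(x+\frac{\varphi(x)}{h}\,v_p\Big).
\]
\end{thm}
\begin{proof}
The sum defining $\Pi$ may be evaluated in the basis $\id,J,K,JK$. For $B$ of type $(1,0)$ we have $g(JX,B)=-ig(X,B)$, and so
\begin{equation}\label{eq:Pi}
\Pi(X,B,Y)=g(X,B)\,Y^{1,0}+g(KX,B)\,(KY)^{1,0}.
\end{equation}
This gives $\Pi(I_\h A,B,Z)=q(A,B)v$ and $\Pi(I_1Z,A,B)=-\d f_Z(A)B$, proving \eqref{eq:Sleaf}.

Let $U$ be a function on the leaf and $u=U/f_Z$. By \eqref{eq:Sleaf} and Lemma~\ref{lem:identities}(ii) and (iii),
\[
f_Z\nabla^S\d u=\partial^2U+\kappa u\,q-\frac{f_Z\,v(u)}{f_\h}\,q
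=\partial^2U-\frac{v(U)-\kappa U}{f_\h}\,q .
\]
For the $V$-valued function $U=x+\varphi v_p/h$, Lemma~\ref{lem:leaf} yields $\partial^2U=q\,v_p/h$ and $v(U)-\kappa U=f_\h v_p/h$. Hence $\nabla^S\d y=0$. Since $y=x+O(x^2)$, the remaining claims follow.
\end{proof}

\subsection{Curvature formula to all orders}

Choose a point of $P$ over $p$, with image $\bar p\in\bar N$. It identifies the admissible pairs at $p$ with those at $\bar p$. Let $\Theta^\q=\sum_kw^\q_k/(k+4)!$ be the curvature potential of $g_\q$ at $(\bar p,J,K)$, regarded as a series on $V$.

\begin{thm}\label{thm:main}
For $(y,\tau)\in V\times\C$, put
\[
s=1-\lambda(y)+\kappa\tau,\qquad b=h\,(1-\lambda(y))+q_p(v_p,y),\qquad e=2\kappa h-q_p(v_p,v_p),
\]
and define the formal power series
\[
F(y,\tau)=s^3\,\Theta\Big(\frac{y-\tau v_p}{s}\Big)-\frac14q_p(y,y)\,\tau+\frac14b\,\tau^2+\frac1{12}e\,\tau^3 .
\]
There is a unique series $\tau(y)$ with $\tau(0)=0$ and $\partial_\tau F(y,\tau(y))=0$, and
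\begin{equation}\label{eq:main}
\Theta^\q(y)=\frac1f\,F(y,\tau(y)).
\end{equation}
Explicitly, with $F_+=F-\frac14h\tau^2$,
\begin{equation}\label{eq:explicit}
\Theta^\q=\frac1f\bigg[F_++\sum_{m\geq2}\frac1{m!}\Big(-\frac2h\Big)^{m-1}\partial_\tau^{m-2}\big((\partial_\tau F_+)^m\big)\bigg]_{\tau=0}.
\end{equation}
The summands with $m>k+2$ do not contribute to $w_k^\q$.
\end{thm}

\begin{rem}
By Lemma~\ref{lem:exact}, this determines every covariant derivative of the curvature of $g_\q$. Abbreviating $q_p(y,y)$ to $q$, the terms of degree four and five are
\begin{align*}
f\,w_0^\q&=w_0-\frac{3q^2}{2h},\\
f\,w_1^\q&=w_1+5\lambda(y)\Big(w_0-\frac{3q^2}{2h}\Big)-\frac{10}{h}\,q\,w_p(v_p,y,y,y)+\frac{15}{2h^2}\,q^2\,q_p(v_p,y).
\end{align*}
The first line is equivalent to \eqref{eq:W}.
\end{rem}

The proof uses three lemmata. The first reduces the problem to a quartic form on the leaf, and the other two show that this form is the fourth derivative of the critical value of $F$. We write $q^2$ for the symmetric form which polarizes $A\mapsto q(A,A)^2$.

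\begin{lem}\label{lem:quartic}
Define a symmetric form on $T^{1,0}N$ by
\[
\hat w=\Big(\frac f{f_Z}\Big)^3\Big(w-\frac{3q^2}{2f_\h}\Big).
\]
Then $f\,w_k^\q(y)=((\nabla^S)^k\hat w)_p(y,\dots,y)$ for all $k\geq0$ and $y\in V$.
\end{lem}
\begin{proof}
Evaluate \eqref{eq:W} on $(A,KA,A,KA)$, with $A$ of type $(1,0)$, using the basis $\id,J,K,JK$. Each of the four summands equals $-q(A,A)^2$, so
\[
\tilde W(A,KA,A,KA)=\frac1{f_Z}\Big(w(A,A,A,A)-\frac{3q(A,A)^2}{2f_\h}\Big).
\]
With $\hat K=(f/f_Z)K$, this says $\hat w(A,B,C,X)=f\,\tilde W(A,\hat KB,C,\hat KX)$.

The first and third terms of \eqref{eq:S} commute with $K$ as functions of $B$. For $A,B$ of type $(1,0)$, equation \eqref{eq:Pi} therefore gives
\[
(\nabla^S_AK)B=\frac{\Pi(I_1Z,A,KB)-K\Pi(I_1Z,A,B)}{f_Z}\equiv\frac{\d f_Z(A)}{f_Z}KB\mod T^{1,0}N .
\]
Hence $(\nabla^S_A\hat K)B$ has type $(1,0)$. Now $(\nabla^S)^k\tilde W$ twists to the $k$-th covariant derivative of the quaternionic Weyl tensor, so it is of hyper-K\"ahler type in its last four arguments. By \eqref{eq:type}, the terms containing $\nabla^S\hat K$ drop out at each differentiation. Inductively,
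\[
((\nabla^S)^k\hat w)(A_1,\dots,A_k;A,B,C,X)=f\,((\nabla^S)^k\tilde W)(A_1,\dots,A_k;A,\hat KB,C,\hat KX)
\]
for vectors of type $(1,0)$. At $p$ we have $\hat K=K$.
\end{proof}

The next lemma is elementary calculus. Its first part is a form of Bol's identity.

\begin{lem}\label{lem:calculus}
Let $\psi$ and $G$ be holomorphic.
\begin{numberedlist}
\item Let $x(r)=X(r)/s(r)$, with $X$ and $s$ affine in $r$ and $s(0)\neq0$. At $r=0$, the $m$-th derivative of $s^{m-1}\psi(x)$ is $s^{m-1}(\partial^m\psi)(\dot x,\dots,\dot x)$.
\item Suppose that $G(r,u)$ satisfies $G_u=G_{ur}=0\neq G_{uu}$ at the origin, and let $u(r)$ solve $G_u=0$ with $u(0)=0$. At $r=0$, the fourth derivative of $G(r,u(r))$ is $G_{rrrr}-3G_{urr}^2/G_{uu}$.
\end{numberedlist}
\end{lem}
\begin{proof}
(i) We have $x(r)=x(0)+\frac{r\,s(0)}{s(r)}\dot x(0)$. The $j$-th Taylor term of $\psi$ thus contributes
\[
\tfrac1{j!}(\partial^j\psi)(\dot x,\dots,\dot x)\,s(0)^j\,r^js(r)^{m-1-j}.
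\]
For $j<m$ this is a polynomial of degree less than $m$, and for $j>m$ it is $O(r^{m+1})$. The term $j=m$ gives the claim.

(ii) With derivatives taken at the origin, $u(r)=-\frac12G_{urr}r^2/G_{uu}+O(r^3)$. Substitution gives $G(r,u(r))=G(r,0)-\frac18G_{urr}^2r^4/G_{uu}+O(r^5)$.
\end{proof}

\begin{lem}\label{lem:critical}
The series $\tau(y)$ exists and is unique. The series $\Phi(y)=F(y,\tau(y))$ is $O(y^4)$. If $y$ is the coordinate of Theorem~\ref{thm:flat}, then $\partial_y^4\Phi=\hat w$ as tensors on the leaf.
\end{lem}
\begin{proof}
The series $F_+$ has order at least three in $(y,\tau)$, and $h\neq0$. The formal implicit function theorem gives a unique $\tau(y)$, which is $O(y^2)$. Hence $\Phi=O(y^4)$.

Regard $x=(y-\tau v_p)/s$ as a function of the independent variables $y$ and $\tau$. Then $\partial_\tau x=-(v_p+\kappa x)/s=-v/s$. The polynomial part of $F$ has $\tau$-derivative $\frac12h\tau s-\frac14s^2q_p(x,x)$. By Lemma~\ref{lem:leaf},
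\begin{equation}\label{eq:Ftau}
\partial_\tau F=\tfrac12s\,\mathcal E,\qquad\text{where}\quad\mathcal E=h\tau-s\varphi(x),\qquad\partial_\tau\mathcal E=h-\kappa\varphi+v(\varphi)=f_\h .
\end{equation}

We next identify the critical locus with the leaf. On the leaf, put $\sigma=f/f_Z$ and $\tau=\sigma\varphi/h$, so that the coordinate of Theorem~\ref{thm:flat} is $y=\sigma x+\tau v_p$. Lemma~\ref{lem:identities}(iii) gives $\lambda(v_p)=\kappa(1-h/f)$. Multiplying the formula for $f_Z$ in Lemma~\ref{lem:leaf} by $\sigma/f$, we find
\[
1=\sigma+\lambda(y)-\tau\lambda(v_p)-\kappa h\tau/f=\sigma+\lambda(y)-\kappa\tau .
\]
Thus $\sigma=s$, the two meanings of $x$ agree, and $\mathcal E=0$. By uniqueness, $\tau=\tau(y)$.

It remains to prove that $\partial_y^4\Phi=s^3(w-3q^2/2f_\h)$, where $w$, $q$ and $f_\h$ are given in terms of $\Theta$ by Lemma~\ref{lem:leaf}. Each coefficient of this identity involves only finitely many coefficients of $\Theta$. We may therefore take $\Theta$ to be a polynomial, so that all series converge near the origin.

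Fix a small $y$ and a vector $\dot y\in V$, put $\dot\tau=\d\tau_y(\dot y)$, and consider
\[
G(r,u)=F(y+r\dot y,\ \tau(y)+r\dot\tau+u).
\]
The line $u=0$ is tangent to the critical locus. So $\mathcal E=\mathcal E_r=0$ at the origin, and $\dot x=\partial_rx$ is the tangent vector $\dot y$ expressed in the coordinate $x$. Along this line, $s$ and $sx$ are affine in $r$, and the polynomial part of $F$ has degree at most three. Lemma~\ref{lem:calculus}(i), with $m=4$ and $m=2$, and \eqref{eq:Ftau} give, at the origin,
\[
G_{rrrr}=s^3w(\dot x,\dot x,\dot x,\dot x),\qquad G_{urr}=-\tfrac12s^2q(\dot x,\dot x),\qquad G_{uu}=\tfrac12sf_\h .
\]
Lemma~\ref{lem:calculus}(ii) now yields
\[
(\partial_y^4\Phi)(\dot y,\dot y,\dot y,\dot y)=s^3\Big(w(\dot x,\dot x,\dot x,\dot x)-\frac{3q(\dot x,\dot x)^2}{2f_\h}\Big).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:flat}, $\nabla^S=\partial_y$ on the leaf. Lemmata~\ref{lem:quartic} and~\ref{lem:critical} thus give $f\,w_k^\q(y)=(\partial_y^{k+4}\Phi)_0(y,\dots,y)$. Since $\Phi=O(y^4)$, this proves \eqref{eq:main}.

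For \eqref{eq:explicit}, introduce a parameter $\delta$ and let $\tau_\delta$ solve $\tau=-\delta\,\partial_\tau F_+$. The critical value $\Phi_\delta=\tau_\delta^2/2\delta+F_+(y,\tau_\delta)$ satisfies $\Phi_0=F_+(y,0)$ and $\partial_\delta\Phi_\delta=-\tau_\delta^2/2\delta^2$. Lagrange's inversion formula gives
\[
\tau_\delta^2=\sum_{m\geq2}\frac{2(m-1)}{m!}(-\delta)^m\,\partial_\tau^{m-2}\big((\partial_\tau F_+)^m\big)\Big|_{\tau=0}.
\]
As $\partial_\tau F_+$ has order at least two, the $m$-th summand is $O(y^{m+2})$. We may therefore integrate in $\delta$ and put $\delta=2/h$. This proves \eqref{eq:explicit} and the last assertion.
\end{proof}

\begin{rem}
If $N$ is flat, then $\Theta=0$ and $\tau(y)$ solves $e\tau^2+2b\tau=q_p(y,y)$. Expanding this root in terms of the Catalan numbers $C_0,C_1,\ldots=1,1,2,5,\dots$, we get
\[
\Theta^\q(y)=\frac1{4f}\sum_{j\geq1}\frac{(-1)^jC_{j-1}}{j+1}\,\frac{e^{j-1}\,q_p(y,y)^{j+1}}{(2b)^{2j-1}} .
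\]
In the examples of \cite[\S4]{CST}, one has $f_Z+f_\h=-c$. Lemma~\ref{lem:identities} then gives $b=h+c\lambda(y)$ and $e=-c\kappa$. For $c=0$ only the quartic term remains, in agreement with the fact that the undeformed metrics are symmetric.
\end{rem}

\section{Application: Isometries of deformed \texorpdfstring{$c$}{c}-map spaces}\label{sec:application}

Let $(M,g_M,J_M,\nabla,\xi)$ be a conical affine special K\"ahler (CASK) manifold of complex dimension $n\geq1$, with K\"ahler form $\omega_M=g_M(J_M\cdot,\cdot)$. Thus $\nabla$ is flat and torsion-free, $\nabla\omega_M=0$, $\d^\nabla J_M=0$ and $\nabla\xi=\nabla^{\mathrm{LC}}\xi=\id$. The metric is negative definite on $\langle\xi,J_M\xi\rangle$ and positive definite on its orthogonal complement. Usually $\xi$ and $J_M\xi$ are required to generate a principal $\C^*$-action, whose quotient is the PSK manifold $\bar M$. We only need $J_M\xi$ to be complete, which allows us to pass to coverings and to invariant open subsets.

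Identify $T^*M$ with $N=TM$ by means of $\omega_M$, and split $TN$ into horizontal and vertical parts using $\nabla$. The hyper-K\"ahler data of the $c$-map are \cite{ACM}
\begin{gather*}
g=\diag(g_M,g_M),\qquad I_1=\diag(J_M,-J_M),\qquad I_2(X,Y)=(-Y,X),\\
Z=(-J_M\xi,0),\qquad 2f_Z=\rho\coloneqq-g_M(\xi,\xi)-c,\qquad f_\h=-f_Z-c .
\end{gather*}
Since $\d\alpha_0$ is the pullback of $-2\omega_M$, we have
\begin{equation}\label{eq:DZ}
DZ=\diag(-J_M,0),\qquad\omega_\h=\diag(-\omega_M,-\omega_M).
\end{equation}
We assume $c\neq0$ and replace $M$ by its open subset $\{f_Z>0>f_\h\}$, over which $g_\h$ is positive definite. Write the points of $P=TM\times\R$ as $(m,\zeta,t)$ and take
\[
\eta=\d t-\tfrac12\omega_M(\xi,\nabla\xi)-\tfrac12\omega_M(\zeta,\nabla\zeta).
\]
Then $Z_P=Z-\frac c2\partial_t$. Its flow is free and proper, and $\bar N$ is diffeomorphic to $N$ (compare \cite{MaSa}). Up to a constant factor, $g_\q$ is locally the one-loop deformed Ferrara--Sabharwal metric \cite{ACDM,MS}. Multiplying $g_M$, $c$ and $t$ by one positive constant does not change $g_\q$, so we normalize $c=\pm1$. Primes will refer to a second space of this kind.

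\begin{mydef}
Let $\psi$ be a diffeomorphism between open subsets of $M$ and $M'$ which respects $g_M$, $\nabla$ and $\xi$, and satisfies $\psi_*J_M=\epsilon J_{M'}$ with $\epsilon=\pm1$. Given a parallel vector field $a$ on the image and $t_0\in\R$, we call
\[
(m,\zeta,t)\longmapsto\big(\psi(m),\ \psi_*\zeta+a,\ \epsilon t+\tfrac12\omega_{M'}(a,\psi_*\zeta)+t_0\big)
\]
a \emph{standard map}. The group of all such diffeomorphisms $\psi:M\to M$ is denoted by $\Aut^\pm(M)$. We write $\mf{aut}_m(M)$ for the Lie algebra of germs at $m$ of vector fields preserving the CASK structure.
\end{mydef}

A standard map preserves $g$, $I_2$ and $Q$, and multiplies $\eta$, $\partial_t$ and $Z$ by $\epsilon$. If $c=c'$, it therefore induces a local isometry from $\bar N$ to $\bar N'$. For $\epsilon=1$, these are the isometries studied in \cite{CSTsym,CRT,MaSa,CGT}. The maps with $\psi=\id$ form the Heisenberg group $\Heis_{2n+1}$.

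\begin{thm}\label{thm:isometries}
Let $\bar N$ and $\bar N'$ be deformed $c$-map spaces with $c,c'\in\{\pm1\}$.
\begin{numberedlist}
\item The Lie algebra of germs of Killing fields of $\bar N$ at the image of $(m,\zeta,t)$ is $\mf{aut}_m(M)\ltimes\mf{heis}_{2n+1}$. Its center is $\R Z_\q$.
\item If $\phi$ is an isometry between non-empty open subsets of $\bar N$ and $\bar N'$, then $c=c'$, $\phi^*\rho'=\rho$, and $\phi$ is induced by a standard map near each point.
\item If $M$ is connected and simply connected, then
\[
\Isom(\bar N,g_\q)=\big(\Aut^\pm(M)\ltimes\Heis_{2n+1}\big)/\mathbb Z,
\]
where $\mathbb Z$ is generated by the flow of $Z_P$ at time $2\pi$.
\end{numberedlist}
\end{thm}

We first treat the isometries which preserve the line $\R Z_\q$, and then show that there are no others. The first lemma recomputes the quaternionic moment map of $Z_\q$ in our conventions.

\begin{lem}\label{lem:moment}
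The $Q$-component of $D^\q Z_\q$ is the twist of $I_1/2f_Z$. Moreover,
\[
\alpha_0^\q=-f_Z^2\,g_\q(Z_\q,\cdot),\qquad f_Z^2\,g_\q(Z_\q,Z_\q)=1-\frac{f_Z}{f_\h}.
\]
\end{lem}
\begin{proof}
The endomorphisms $I_kI_\h$, $k=1,2,3$, are symmetric, so \eqref{eq:S} gives
\[
S_AZ-S_ZA=f_\h^{-1}\omega_\h(A,Z)Z=f_\h^{-1}\d f_\h(A)Z .
\]
Hence $D^\q Z_\q\rel-\nabla^S(Z/f_\h)=-(DZ+S_Z)/f_\h$. Modulo endomorphisms commuting with $Q$,
\[
DZ+S_Z\equiv-\frac12I_1+\frac1{f_Z}\Pi(I_1Z,Z,\cdot)=-\frac12\Big(1+\frac{g(Z,Z)}{f_Z}\Big)I_1=-\frac{f_\h}{2f_Z}I_1 .
\]
This proves the first claim. The others follow from $g_\h(Z,\cdot)=f_\h\alpha_0/f_Z^2$.
\end{proof}

\begin{lem}\label{lem:normalizer}
Let $\phi$ be a local isometry from $\bar N$ to $\bar N'$ with $\phi_*Q=Q'$ and $\phi_*Z_\q=\epsilon Z'_\q$ for a constant $\epsilon\neq0$. Then $\epsilon=\pm1$, and the conclusions of Theorem~\ref{thm:isometries}(ii) hold.
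\end{lem}
\begin{proof}
Comparing the $Q$-components in Lemma~\ref{lem:moment}, we get $\phi^*f'_Z=|\epsilon|f_Z$ and $\phi_*I_1^\q=\operatorname{sign}(\epsilon)\,I_1'^{\,\q}$. The last identity of that lemma then shows that $\phi$ preserves $f_\h/f_Z=-1-c/f_Z$. Thus $c'=|\epsilon|c$. This forces $|\epsilon|=1$ and $c=c'$, so $\phi$ preserves $f_Z$ and $f_\h$.

We now transfer $\phi$ to $N$, using the invertibility of the twist \cite{Swa}. The map $\phi$ multiplies $\alpha_0^\q$ by $\epsilon$. Since $\sum\alpha_\mu^2$ is determined by $\pm\alpha_0$ and $Q$, it preserves the twist of $g=f_Zg_\h-f_Z^{-1}\sum\alpha_\mu^2$. Hence it multiplies $\omega_1^\q$ by $\epsilon$. The form $\theta=\eta/f_\h$ is a connection on the principal $\R$-bundle $P\to\bar N$, and by \eqref{eq:dtwist} its curvature is
\[
\omega_\h^\q/f_\h=(\d\alpha_0^\q+\omega_1^\q)/f_Z .
\]
This form is also multiplied by $\epsilon$. Over any simply connected domain, $\phi$ therefore lifts to a map $\hat\phi$ with $\hat\phi^*\theta'=\epsilon\theta$ and $\hat\phi_*Z_P=\epsilon Z_P'$. The horizontal lift of $Z_\q$ is $\partial_t-Z_P/f_\h$, so $\hat\phi_*\partial_t=\epsilon\partial_t$. Consequently $\hat\phi$ descends locally to an isometry $\phi_N$ from $(N,g)$ to $(N',g')$, which preserves $Q$ and multiplies $Z$ and $I_1$ by $\epsilon$.

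The image of $I_2$ is a parallel complex structure in the span of $I_2'$ and $I_3'$. The flow of $Z'$ rotates this plane, and we are free to compose $\hat\phi$ with the flow of $Z_P'$. So we may assume $(\phi_N)_*I_2=I_2'$.

The map $\phi_N$ preserves the image and the kernel of $DZ$. By \eqref{eq:DZ}, these are the horizontal and vertical distributions. Trivializing $TM$ and $TM'$ by parallel frames, we thus have $\phi_N(m,\zeta)=(\psi(m),\chi(\zeta))$. In these frames, compatibility with $I_2$ reads $\d\psi_m=\d\chi_\zeta$ for all $m$ and $\zeta$, so both sides are constant. Hence $\psi$ is $\nabla$-affine and $\chi(\zeta)=\psi_*\zeta+a$ with $a$ parallel. The horizontal parts of $g$, $I_1$ and $I_1Z=(\xi,0)$ show that $\psi$ is an isometry with $\psi_*J_M=\epsilon J_{M'}$ and $\psi_*\xi=\xi'$. Finally, $\hat\phi^*\eta'=\epsilon\eta$ determines the last component of $\hat\phi$ up to a constant. Thus $\hat\phi$ is standard.
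\end{proof}

The hypothesis on $Q$ is handled by the following well-known consequence of holonomy theory.

\begin{lem}\label{lem:Q}
On Riemannian quaternionic K\"ahler manifolds of non-zero scalar curvature, local Killing fields preserve $Q$. If no open subset is locally symmetric, so do all local isometries.
\end{lem}
\begin{proof}
In dimension $4n\geq8$, the local holonomy algebra acts irreducibly and contains $Q$ as a simple ideal \cite[Chapter 14]{Bes}. There are finitely many simple ideals, so a flow of isometries preserves each of them. In the non-symmetric case, Berger's theorem \cite[Chapter 10]{Bes} shows that the holonomy algebra is $\mf{sp}(n)\oplus\mf{sp}(1)$, whose only three-dimensional ideal is $Q$. In dimension four, $Q$ is one of the two halves of $\bigwedge^2$, and the Weyl tensor vanishes on it. Flows preserve both halves. In the non-symmetric case, the Weyl tensor is non-zero on the other half over a dense set, which singles out $Q$.
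\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:isometries}]
(i) Let $\mf g$ be the finite-dimensional Lie algebra of germs of Killing fields, and $\mf z$ the centralizer of $Z_\q$ in $\mf g$.

We first determine $\mf z$. By Lemma~\ref{lem:Q}, the proof of Lemma~\ref{lem:normalizer} applies to the flow of any $X\in\mf z$. In particular, $X$ preserves the curvature of $\theta$, so it lifts to a vector field $\hat X$ preserving $\theta$ and $Z_P$. The induced flow on $N$ rotates $I_2$ and $I_3$ at constant speed. After adding a constant multiple of $Z_P$ to $\hat X$, this speed is zero, and the flow of $\hat X$ consists of standard maps. Conversely, every generator of standard maps projects to an element of $\mf z$. If it projects to zero, it has the form $uZ_P$. Preservation of $\theta$ makes $u$ constant, and preservation of $I_2$ gives $u=0$. Hence
\[
\mf z=\mf{aut}_m(M)\ltimes\mf{heis}_{2n+1},
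\]
and $Z_\q$ spans the center of the second factor.

\emph{Every non-zero ideal of $\mf z$ contains $Z_\q$.} Indeed, each $Y\in\mf{aut}_m(M)$ commutes with $\xi$, so $Y=\nabla_\xi Y$. Thus $Y\neq0$ implies $[a,Y]=\nabla_aY\neq0$ for some parallel field $a$. Given an element of $\mf z$ outside $\mf{heis}_{2n+1}$, a bracket with $\mf{heis}_{2n+1}$ therefore produces a non-central element of $\mf{heis}_{2n+1}$. From any such element, one more bracket produces $Z_\q$. In particular, the center of $\mf z$ is $\R Z_\q$.

It remains to show that $T=\ad Z_\q$ vanishes on $\mf g$. Write $Z_\q=[X_1,X_2]$ with $X_1,X_2\in\mf{heis}_{2n+1}$. As in Jacobson's lemma, each power
\[
T^k=[\ad X_1,(\ad X_2)\,T^{k-1}],\qquad k\geq1,
\]
has trace zero, so $T$ is nilpotent. Suppose $T\neq0$. Then $\operatorname{im}T\cap\ker T$ is non-zero. It is an ideal of $\mf z=\ker T$, because $T$ commutes with $\ad\mf z$. It therefore contains $Z_\q$, which means that $[X,Z_\q]=Z_\q$ for some $X\in\mf g$. The flow of $X$ at time $r$ preserves $Q$ and multiplies $Z_\q$ by $\exp(-r)$. This contradicts Lemma~\ref{lem:normalizer}, so $\mf g=\mf z$.

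(ii) By (i), all local Killing fields preserve $\rho$, and $\d\rho$ has no zeros. So no open subset of $\bar N$ or $\bar N'$ is locally symmetric, and $\phi_*Q=Q'$ by Lemma~\ref{lem:Q}. At each point, $\phi$ maps the center of the Killing algebra of $\bar N$ to that of $\bar N'$. Thus locally $\phi_*Z_\q=\epsilon Z_\q'$ for a constant $\epsilon$, and Lemma~\ref{lem:normalizer} applies.

(iii) Here $TM$ has a global parallel frame, and $\bar N\cong M\times\R^{2n}$ is simply connected. Each step in the proof of Lemma~\ref{lem:normalizer} is then global, so every isometry is induced by a global standard map. A standard map inducing the identity preserves $\theta$ and each fiber of $P\to\bar N$. It is therefore the flow of $Z_P$ at a constant time. By the same proof, such a flow map is standard exactly when it preserves $I_2$, that is, when the time lies in $2\pi\mathbb Z$.
\end{proof}

For the deformations of $SU(n,2)/S(U(n)\times U(2))$, the manifold $M$ is locally the flat space $\C^{1,n-1}$ with $\nabla=\nabla^{\mathrm{LC}}$. Their Killing algebra is therefore exactly $\mf u(1,n-1)\ltimes\mf{heis}_{2n+1}$, of dimension $(n+1)^2$. In general, the upper bound on the cohomogeneity in \cite{CSTsym} is always attained. The case $k=0$ of the following statement is the cohomogeneity result of \cite{CGS}, which contains that of \cite{CST}.

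\begin{thm}
Let $\bar M$ be a connected, simply connected PSK manifold whose automorphism group acts with cohomogeneity $k$. For $c\neq0$, let $\bar N$ be the deformed $c$-map space built from the universal covering of its CASK manifold. Then the full isometry group of $\bar N$ acts with cohomogeneity exactly $k+1$.
\end{thm}
\begin{proof}
As $\bar M$ is simply connected, the deck group of the covering is generated by the flow of $J_M\xi$ at time $2\pi$. The region $M=\{\rho>\max(0,-2c)\}$ of the covering is simply connected. Its automorphisms extend along the flow of $\xi$ and commute with the flow of $J_M\xi$, so they induce automorphisms of $\bar M$. Conversely, every automorphism of $\bar M$ lifts to $M$.

The quotient $\bar N/\Heis_{2n+1}$ is the space of $J_M\xi$-orbits in $M$, which is the product of $\bar M$ with the range of $\rho$. By Theorem~\ref{thm:isometries}(iii), a subgroup of index at most two in $\Isom(\bar N,g_\q)$ acts on this product through $\Aut(\bar M)$, fixing $\rho$. The smallest codimension of an orbit is therefore $k+1$.
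\end{proof}

\end{document}
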